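\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\sMCM}{\underline{\operatorname{MCM}}}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HMF}{HMF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}
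\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Triangulations with different Grothendieck groups]{Triangulations with different Grothendieck groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Grothendieck group of a triangulated category is not determined by the underlying additive category and its suspension. The examples are stable categories of maximal Cohen--Macaulay modules over explicit two-dimensional hypersurface rings. Neither the vanishing nor the rank of the Grothendieck group is independent of the triangulation. If the suspension may vary too, any finite list of finitely generated abelian groups is realized on one additive category.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Grothendieck group is one of the basic invariants of a triangulated category in the sense of \cite{Ver96}. It is the universal target of Euler characteristics, and its subgroups classify the dense triangulated subcategories \cite{Tho97}.

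Let $\TT$ be an additive category. A \emph{triangulated structure} on $\TT$ consists of a suspension $\Sigma$ and a class $\Delta$ of exact triangles, subject to Verdier's axioms. We then call $\Delta$ a \emph{triangulation} of the pair $(\TT,\Sigma)$. The generators of $K_0(\TT,\Sigma,\Delta)$ depend only on $\TT$, while the relations involve $\Delta$.

Triangulations are not unique. For categories with split idempotents, Heller \cite[Section~16]{Hel68} showed that the classes satisfying (TR1)--(TR3) are permuted simply transitively by a group of central units. Balmer \cite{Bal02} asked whether exact triangles are intrinsic to $(\TT,\Sigma)$, and produced many triangulations by multiplying one arrow of each triangle by an automorphism of the identity functor. More recently, an additive category carrying both an algebraic and a non-algebraic triangulated structure was found in \cite{DM26,HL26}.

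Balmer's operation leaves the objects of each triangle unchanged. Moreover, for a Hom-finite category over a field, no change of triangulation can alter a cone; see Proposition~\ref{prop:semilocal}. This leads to the following question.

\vskip 5pt

\noindent{\bf Question}. \emph{Is the group $K_0(\TT,\Sigma,\Delta)$ determined, up to isomorphism, by the pair $(\TT,\Sigma)$?}

\vskip 5pt

We do not know a reference which states it in this generality. It is implicit in \cite{BKL08}, where the Grothendieck group of a cluster category is studied relative to a triangulated structure that is suspected not to be unique. It is also the lowest case of the problem of how much structure is needed to recover $K$-theory. Higher $K$-theory is not determined by the triangulated homotopy category \cite{Sch02}. On the other hand, the groups $K_0,\dots,K_{n-1}$ are determined by the homotopy $n$-category together with its distinguished squares \cite{Rap22}. For $n=1$, the question asks whether the suspension can replace these squares.

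We show that the answer is negative, even for stable categories of commutative noetherian rings. For a Gorenstein ring $R$, write $\sMCM(R)$ for the stable category of maximal Cohen--Macaulay $R$-modules, with its usual triangulated structure.

\begin{theorem}\label{thm:main}
Let $\OO$ be a principal ideal domain and $h\in\OO$ a nonzero non-unit. Put $C_h=\Coker(\OO^\times\to(\OO/h\OO)^\times)$. For $a,b\in\OO$ coprime to $h$, set
\[
R_{a,b}=\OO[[x,y]]/(ay^2-hxy-bx^3).
\]
\begin{enumerate}
\item[\textup{(1)}] The category $\sMCM(R_{a,b})$ is Hom-finite over $\OO$ and has split idempotents. Its Grothendieck group is isomorphic to $C_h/\langle a^3b^2\rangle$.
\item[\textup{(2)}] Any two categories $\sMCM(R_{a,b})$ and $\sMCM(R_{a',b'})$ are equivalent as $\OO$-linear categories.
\item[\textup{(3)}] If $a=a'$, the equivalence can be chosen to commute with the suspensions up to natural isomorphism.
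\end{enumerate}
\end{theorem}

For instance, the stable categories of
\[
\ZZ[[x,y]]/(y^2-7xy-x^3)\quad\text{and}\quad \ZZ[[x,y]]/(y^2-7xy-2x^3)
\]
are equivalent, compatibly with suspensions. Their Grothendieck groups are $\ZZ/3\ZZ$ and $0$, respectively.

The equivalence in (3) is obtained by rescaling exact triangles by a unit at the primes dividing $h$, and leaving them alone at all other primes. The two choices can be patched because the category is semisimple over the fraction field of $\OO$. Twisting by a central unit which is trivial on most of the category is a technique of \cite{CILLSZ}, where it is applied to the octahedral axiom. Here the unit is local and does not come from $\OO^\times$, so it can move a cone to a locally isomorphic but non-isomorphic object. Swan's projective modules \cite{Swa60} arise by the same mechanism. We measure the effect on $K_0$ by Milnor patching \cite{Mil71}.

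A suitable choice of $\OO$ gives the following realization result. A triangulated structure is \emph{algebraic} if it is triangle equivalent to the stable category of a Frobenius category.

\begin{corollary}\label{cor:main}
Let $k$ be a field, and let $G_1,\dots,G_r$ be finitely generated abelian groups. There is a $k$-linear category $\TT$ with split idempotents and algebraic triangulated structures $(\Sigma_i,\Delta_i)$ on $\TT$ such that $K_0(\TT,\Sigma_i,\Delta_i)\cong G_i$ for each $i$. If the groups $G_i/2G_i$ are all isomorphic, one can take $\Sigma_1=\dots=\Sigma_r$.
\end{corollary}

Section~\ref{sec:cones} treats the semilocal case, where the answer to the question is positive, and collects facts on singularity categories. Section~\ref{sec:patching} gives a criterion for patching local equivalences. In Section~\ref{sec:mf}, we construct such equivalences for matrix factorizations. The Grothendieck groups are computed in Section~\ref{sec:K0}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and deduce Corollary~\ref{cor:main} from the examples in Section~\ref{sec:examples}.

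Triangulated categories are essentially small. A linear category over a commutative ring is \emph{Hom-finite} if its morphism modules are finitely generated.

\section{Cones and Grothendieck groups}\label{sec:cones}

In this section, we explain why a counterexample needs a non-semilocal base, and recall two facts on singularity categories.

The group $K_0(\TT,\Sigma,\Delta)$ is generated by the isomorphism classes of objects, with a relation $[Y]=[X]+[Z]$ for every triangle $X\to Y\to Z\to\Sigma X$ in $\Delta$. A triangulated structure can be transported along any additive equivalence $\Phi\colon\TT\to\TT'$, without changing its Grothendieck group. If $\TT$ already has a suspension $\Sigma$ and $\Phi\Sigma\cong\Sigma'\Phi$, then a triangulation of $(\TT',\Sigma')$ is transported to a triangulation of $(\TT,\Sigma)$.

The next observation is a direct consequence of standard cancellation results. It is not used in the later proofs.

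\begin{proposition}\label{prop:semilocal}
Assume that $\TT$ is Hom-finite over a commutative noetherian semilocal ring. Then the cones of a morphism with respect to any two triangulations of $(\TT,\Sigma)$ are isomorphic. In particular, the two Grothendieck groups coincide.
\end{proposition}

\begin{proof}
Let $Z$ and $Z'$ be the two cones of $f\colon X\to Y$. Write $H_X=\Hom_\TT(-,X)$, and put $M=\Coker H_f$ and $N=\Ker H_{\Sigma f}$. There are exact sequences of functors
\[
0\to M\to H_Z\to N\to 0\quad\text{and}\quad 0\to M\to H_{Z'}\to N\to 0.
\]
Schanuel's lemma gives $M\oplus H_Z\cong M\oplus H_{Z'}$. The algebra $\End(M)$ embeds linearly in $M(Y)$. It is therefore module-finite over the base ring, and hence semilocal. A module with semilocal endomorphism ring cancels from direct sums \cite{Eva73}. We apply this to functors, viewed as modules over the ring $\bigoplus_{U,V}\Hom_\TT(U,V)$ with a unit adjoined, where $U,V$ run through a skeleton. It follows that $H_Z\cong H_{Z'}$, and so $Z\cong Z'$.
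\end{proof}

In particular, stable categories of local Gorenstein rings cannot give counterexamples.

Let $R$ be a commutative noetherian ring. Its singularity category $\Dsg(R)$ is the Verdier quotient of $\mathbf{D}^b(\operatorname{mod}R)$ by the perfect complexes. We write $G_0(R)$ for the Grothendieck group of finitely generated $R$-modules, and $K_{-1}(R)$ for Bass's negative $K$-group. The following facts are standard; compare \cite[Section~4]{Orl11}.

\begin{lemma}\label{lem:Dsg}
The group $K_0(\Dsg(R))$ is the cokernel of $K_0(R)\to G_0(R)$. If $K_{-1}(R)=0$, then $\Dsg(R)$ has split idempotents.
\end{lemma}

\begin{proof}
The first statement is the right exactness of $K_0$ for a Verdier quotient. Let $\mathcal{D}$ be the idempotent completion of $\Dsg(R)$. The localization theorem of \cite{Sch06} gives an exact sequence
\[
G_0(R)\longrightarrow K_0(\mathcal{D})\longrightarrow K_{-1}(R).
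\]
If the last term vanishes, then $K_0(\Dsg(R))\to K_0(\mathcal{D})$ is surjective. By \cite[Theorem~2.1]{Tho97}, a strictly full dense triangulated subcategory is determined by the image of its Grothendieck group. Hence $\Dsg(R)\to\mathcal{D}$ is an equivalence.
\end{proof}

\section{Patching linear categories}\label{sec:patching}

In this section, we show that local equivalences patch whenever the generic fibre is as simple as possible; see Proposition~\ref{prop:patch}. No exact triangles are involved.

From now on, $\OO$ is a principal ideal domain with fraction field $F$, and $h\in\OO$ is a nonzero non-unit. Unadorned tensor products are over $\OO$. Put
\[
A=\{r/s\in F\mid r,s\in\OO,\ s\text{ is coprime to }h\}\quad\text{and}\quad B=\OO[1/h].
\]
We have $A\otimes B=F$, and partial fractions give an exact sequence
\begin{equation}\label{eq:AB}
0\longrightarrow\OO\longrightarrow A\oplus B\longrightarrow F\longrightarrow 0.
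\end{equation}

By a \emph{graded category} we mean a category $\CC$ enriched in $\ZZ/2\ZZ$-graded $\OO$-modules whose even part $\CC^0$ is additive. Graded functors are $\OO$-linear and preserve degrees. Unless stated otherwise, isomorphisms, idempotents and natural transformations are even. An ordinary $\OO$-linear additive category is a graded category with zero odd part.

We say that $\CC$ \emph{has shifts} if every object $X$ comes with an odd isomorphism $\sigma_X\colon X\to\Sigma X$. The rule $\Sigma f=\sigma_Yf\sigma_X^{-1}$ then defines a graded autoequivalence $\Sigma$. For any graded functor $\Phi$ between categories with shifts, the morphisms
\begin{equation}\label{eq:shift}
\sigma_{\Phi X}\circ\Phi(\sigma_X)^{-1}\colon\Phi\Sigma X\longrightarrow\Sigma\Phi X
\end{equation}
form a natural isomorphism.

For $\Lambda\in\{A,B,F\}$, let $\CC_\Lambda$ be the idempotent completion of the category with the same objects as $\CC$ and with morphism modules $\Lambda\otimes\Hom_\CC(X,Y)$. There are functors
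\[
\CC_A\longrightarrow\CC_F\longleftarrow\CC_B,
\]
written $X\mapsto X_F$, which act on morphism modules as $F\otimes-$. Let $\PP(\CC)$ be their fibre product. Its objects are the triples $(X,Y,\varphi)$ with $X\in\CC_A$, $Y\in\CC_B$ and $\varphi\colon X_F\to Y_F$ an isomorphism. Its morphisms are the pairs $(f,g)$ satisfying $\varphi'f_F=g_F\varphi$.

The next lemma is a form of Zariski descent for projective modules.

\begin{lemma}\label{lem:descent}
If $\CC$ has split idempotents, the canonical functor $\CC\to\PP(\CC)$ is a graded equivalence.
\end{lemma}

\begin{proof}
Since $F$ is flat, \eqref{eq:AB} stays exact after tensoring with $\Hom_\CC(X,Y)$. Thus the functor is fully faithful.

Let $P=(X,Y,\varphi)$ and $P'=(X',Y',\varphi')$ be objects of $\PP(\CC)$. Then $\Hom(P,P')$ is the kernel of
\[
\Hom(X,X')\oplus\Hom(Y,Y')\longrightarrow\Hom(X_F,Y'_F),\qquad (f,g)\longmapsto\varphi'f_F-g_F\varphi.
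\]
Apply the exact functor $A\otimes-$. The first summand and the target are unchanged, and the second summand now maps isomorphically onto the target. This gives the first of the isomorphisms
\[
A\otimes\Hom(P,P')\cong\Hom(X,X'),\qquad B\otimes\Hom(P,P')\cong\Hom(Y,Y').
\]
The second follows by symmetry.

Choose $Z\in\CC$ whose images in $\CC_A$ and $\CC_B$ have $X$ and $Y$, respectively, as direct summands. Clearing denominators in the isomorphisms above, we find $s$ coprime to $h$ and $n\geq0$ such that both $s\Id_P$ and $h^n\Id_P$ factor through $Z$. Since $s$ and $h^n$ generate the unit ideal, $P$ is a retract of $Z\oplus Z$. The corresponding idempotent splits in $\CC$, so $P$ lies in the essential image.
\end{proof}

\begin{definition}\label{def:simple}
A graded category $\CC$ with shifts is \emph{generically simple} if $\CC_F$ has an object $E$ with the following properties. The graded endomorphism algebra of $E$ is $F$, concentrated in even degree, and every object of $\CC_F$ is a finite direct sum of copies of $E$ and $\Sigma E$.
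\end{definition}

\begin{proposition}\label{prop:patch}
Let $\CC$ and $\mathcal{D}$ be generically simple graded categories with split idempotents. Assume that there is a graded equivalence $\CC_B\simeq\mathcal{D}_B$.
\begin{enumerate}
\item[\textup{(1)}] If $\CC_A^0$ and $\mathcal{D}_A^0$ are $\OO$-linearly equivalent, then so are $\CC^0$ and $\mathcal{D}^0$.
\item[\textup{(2)}] If $\CC_A$ and $\mathcal{D}_A$ are graded equivalent, then so are $\CC$ and $\mathcal{D}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). Denote the given equivalences by $\Phi_A$ and $\Phi_B$. The category $\CC_F$ is the idempotent completion of $F\otimes\CC_A$, and also of $F\otimes\CC_B$. Hence $\Phi_A$ and $\Phi_B$ extend to $F$-linear equivalences
\[
\Psi_A,\Psi_B\colon\CC_F\longrightarrow\mathcal{D}_F.
\]
Both categories have exactly two indecomposable objects up to isomorphism, and $\Sigma$ interchanges them. After replacing $\Phi_B$ by $\Sigma\Phi_B$ if necessary, there is an isomorphism $\eta_E\colon\Psi_AE\to\Psi_BE$. Put
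\[
\eta_{\Sigma E}=\Psi_B(\sigma_E)\circ\eta_E\circ\Psi_A(\sigma_E)^{-1}.
\]
Every morphism among $E$ and $\Sigma E$ is a scalar multiple of an identity, of $\sigma_E$, or of $\sigma_E^{-1}$. So $\eta$ is natural on these two objects, and extends additively to an isomorphism $\Psi_A\cong\Psi_B$.

The functors $\Phi_A$, $\Psi_A$ and $\Phi_B$ therefore commute with the localization functors up to isomorphism. They induce an equivalence $\PP(\CC)\simeq\PP(\mathcal{D})$, and Lemma~\ref{lem:descent} proves (2).

For (1), run the same argument with the even parts. There are no nonzero even morphisms between $E$ and $\Sigma E$ in either direction. Thus any isomorphisms $\eta_E$ and $\eta_{\Sigma E}$ are natural.
\end{proof}

\section{Matrix factorizations and rescaling}\label{sec:mf}

In this section, we describe our categories over $A$, $B$ and $F$.

Let $S$ be a regular noetherian domain of finite Krull dimension, and let $W\in S$ be a nonzero non-unit. A \emph{matrix factorization} of $W$ is a finitely generated projective module $X=X^0\oplus X^1$ with an odd endomorphism $d$ satisfying $d^2=W\Id_X$. We write $d^0\colon X^0\to X^1$ and $d^1\colon X^1\to X^0$ for the components of $d$. For two matrix factorizations, $\Hom_S(X,Y)$ is a $\ZZ/2\ZZ$-graded complex with differential
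\[
f\longmapsto d_Yf-(-1)^{|f|}fd_X.
\]
Taking cohomology gives a category $\HMF(S,W)$. It has shifts: $\Sigma X$ is $X$ with the opposite parity and with endomorphism $-d$, and $\sigma_X$ is the identity map of the underlying module.

The even part is triangulated with suspension $\Sigma$, and $X\mapsto\Coker d^1$ gives $S$-linear triangle equivalences
\begin{equation}\label{eq:EB}
\HMF(S,W)^0\simeq\sMCM(S/(W))\simeq\Dsg(S/(W)).
\end{equation}
These are due to Eisenbud and Buchweitz; see \cite[Section~6]{Eis80}, \cite[Theorem~4.4.1]{Buc21} and \cite[Theorem~3.9]{Orl04}.

\begin{lemma}\label{lem:rescale}
Let $c$ and $u$ be units of $S$. There are $S$-linear isomorphisms of categories
\[
\HMF(S,W)^0\cong\HMF(S,cW)^0\quad\text{and}\quad\HMF(S,W)\cong\HMF(S,u^2W),
\]
and the second one preserves degrees.
\end{lemma}

\begin{proof}
For the first, replace $(d^0,d^1)$ by $(d^0,cd^1)$. The even cocycles do not change. Neither do the even coboundaries, as one sees by multiplying the component $X^0\to Y^1$ of a homotopy by $c^{-1}$.

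For the second, replace $d$ by $ud$. This multiplies the differential of every Hom complex by $u$, and so preserves all cocycles and coboundaries.
\end{proof}

\begin{remark}\label{rem:twist}
The second isomorphism sends the mapping cone of $f$ to the mapping cone of $uf$. Its effect on the triangulation is thus to multiply one arrow of each exact triangle by $u$, as in \cite{Bal02}.
\end{remark}

Now fix $a,b\in\OO$ coprime to $h$. They are nonzero, because $h$ is not a unit. Put
\[
W=W_{a,b}=ay^2-hxy-bx^3\quad\text{and}\quad\CC(a,b)=\HMF(\OO[[x,y]],W).
\]
For $\Lambda\in\{\OO,A,B,F\}$, write $S_\Lambda=\Lambda[[x,y]]$, $\mm=(x,y)$ and $R_\Lambda=S_\Lambda/(W)$. Finitely generated projective modules over $S_\Lambda$ or $R_\Lambda$ are free, since these rings are $\mm$-adically complete with quotient $\Lambda$.

\begin{lemma}\label{lem:support}
A power of $\mm$ annihilates all morphisms in $\HMF(S_\Lambda,W)$. Moreover, $\Dsg(R_\Lambda)$ is generated as a thick subcategory by $R_\Lambda/\mm R_\Lambda=\Lambda$.
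\end{lemma}

\begin{proof}
The odd map with components $(0,d^1)$ is a null-homotopy of $W\Id_X$. Differentiating the matrix identity $d^2=W\Id_X$ shows that the partial derivatives
\[
W_x=-hy-3bx^2\quad\text{and}\quad W_y=2ay-hx
\]
also act as zero. Let $\mathfrak{p}$ be a prime ideal containing $W$, $W_x$ and $W_y$. From
\[
2W-xW_x-yW_y=bx^3\quad\text{and}\quad 3W-xW_x-2yW_y=-ay^2
\]
we get $bx,ay\in\mathfrak{p}$, and then $hx,hy\in\mathfrak{p}$. As $a$ and $b$ are coprime to $h$, it follows that $\mm\subseteq\mathfrak{p}$. Hence $\mm^n\subseteq(W,W_x,W_y)$ for some $n\geq 1$.

Let $M\in\mathbf{D}^b(\operatorname{mod}R_\Lambda)$, and let $M'$ be its tensor product over $R_\Lambda$ with the Koszul complex on $x^n,y^n$. These two elements act as zero on $\Dsg(R_\Lambda)$, so $M$ is a direct summand of $M'$ there. The cohomology of $M'$ is finitely generated and killed by a power of $\mm$. It therefore has a finite filtration whose factors are finitely generated $\Lambda$-modules. Each factor has a finite free resolution over $\Lambda$. Thus $M'$ lies in the thick subcategory generated by $\Lambda$.
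\end{proof}

\begin{lemma}\label{lem:basechange}
The category $\CC(a,b)$ is Hom-finite over $\OO$. For $\Lambda\in\{A,B,F\}$, extension of scalars identifies $\CC(a,b)_\Lambda$ with the idempotent completion of $\HMF(S_\Lambda,W)$.
\end{lemma}

\begin{proof}
A morphism module $H$ of $\CC(a,b)$ is finitely generated over $S_\OO/\mm^n$ by Lemma~\ref{lem:support}, and hence over $\OO$. The ring $S_\Lambda$ is flat over $S_\OO$, being the $\mm$-adic completion of the localization $\Lambda\otimes S_\OO$. So the corresponding morphism module over $S_\Lambda$ is
\[
S_\Lambda\otimes_{S_\OO}H=(S_\Lambda/\mm^n)\otimes_{S_\OO/\mm^n}H=\Lambda\otimes H.
\]
Thus $\Lambda\otimes\CC(a,b)\to\HMF(S_\Lambda,W)$ is fully faithful.

Every even morphism between objects in the image is a unit multiple of a morphism coming from $\CC(a,b)$. Hence the essential image is a triangulated subcategory of the even part. The equivalences \eqref{eq:EB} commute with flat base change, so this subcategory contains the object corresponding to $R_\Lambda/\mm R_\Lambda$. By Lemma~\ref{lem:support}, every object is a direct summand of an object in the image.
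\end{proof}

\begin{proposition}\label{prop:local}
Let $a,b,a',b'\in\OO$ be coprime to $h$. Put $\CC=\CC(a,b)$ and $\mathcal{D}=\CC(a',b')$.
\begin{enumerate}
\item[\textup{(1)}] There is an $\OO$-linear equivalence $\CC_A^0\simeq\mathcal{D}_A^0$. If $a=a'$, there is a graded equivalence $\CC_A\simeq\mathcal{D}_A$.
\item[\textup{(2)}] There is a graded equivalence $\CC_B\simeq\mathcal{D}_B$.
\item[\textup{(3)}] The categories $\CC$ and $\mathcal{D}$ are generically simple.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basechange}, we may work with matrix factorizations over $S_A$, $S_B$ and $S_F$.

(1) The elements $a,b,a',b'$ are units of $A$, and
\[
a^3b^2\,W_{a,b}(x,y)=W_{1,1}(abx,a^2by).
\]
Therefore an $A$-algebra automorphism of $S_A$ sends $W_{a',b'}$ to $cW_{a,b}$, where $c=(a/a')^3(b/b')^2$. If $a=a'$, then $c$ is the square of the unit $b/b'$. Both statements now follow from Lemma~\ref{lem:rescale}.

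(2) Since $h$ is a unit of $B$, the elements $p=y$ and $q=ay-hx$ are formal coordinates on $S_B$, and $W-pq\in\mm^3$. Suppose that $p,q$ are formal coordinates with $W-pq\in\mm^n$ for some $n\geq3$. Write $W-pq=pf+qg$ with $f,g\in\mm^{n-1}$. Then
\[
W-(p+g)(q+f)=-fg\in\mm^{n+1}.
\]
Iterating and passing to the limit, we obtain formal coordinates whose product is $W$. Hence $\HMF(S_B,W)\cong\HMF(S_B,xy)$, whatever $a$ and $b$ are.

(3) By the proof of (2), we may take $W=xy$ over $F$. Let $E$ be the rank-one factorization with $d^1=x$ and $d^0=y$. Its even endomorphism algebra is $S_F/(x,y)=F$. An odd cocycle is a syzygy of the regular sequence $x,y$, and is therefore a coboundary.

Consequently, every even morphism between finite direct sums of copies of $E$ and $\Sigma E$ is the direct sum of an isomorphism and a zero morphism. These direct sums thus form a thick subcategory with split idempotents. Under \eqref{eq:EB}, $E$ corresponds to $F[[y]]$, and $F$ is the cone of multiplication by $y$ on this module. By Lemma~\ref{lem:support}, the subcategory contains all objects.
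\end{proof}

\section{The Grothendieck groups}\label{sec:K0}

In this section, we compute $K_0(\Dsg(R))$ for $R=R_{a,b}$ by comparing $R$ with a regular finite extension.

Put $I=(x,y)R$, so that $R/I=\OO$. Since $W\in\mm^2$, the $\OO$-module $I/I^2$ is free on $x,y$. Since $a\neq0$, the prime element $x$ of $\OO[[x,y]]$ does not divide $W$. Hence $x$ is a non-zero-divisor of $R$. The element $z=ay/x\in R[1/x]$ satisfies
\begin{equation}\label{eq:z}
zx=ay,\qquad zy=hy+bx^2,\qquad z^2=hz+abx.
\end{equation}
It follows that $\Rt=R+Rz$ is a ring, and that $I$ is also an ideal of $\Rt$. Being finite over $R$, the ring $\Rt$ is $I$-adically complete.

Set $D=\Rt/I$. If $r+sz\in I$ with $r,s\in\OO$, then $rx+say\in I^2$, which forces $r=s=0$. Therefore
\begin{equation}\label{eq:D}
D=\OO[z]/(z^2-hz)\cong\OO\times_{\OO/h\OO}\OO.
\end{equation}
Put $w=z-h$, and consider the ideals
\[
P_1=(x,y,z)\Rt\quad\text{and}\quad P_2=(x,y,w)\Rt.
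\]
We have $\Rt/P_i=\OO$, $\Rt/(P_1+P_2)=\OO/h\OO$ and $P_1P_2\subseteq I$.

\begin{lemma}\label{lem:regular}
The ideals $P_1$ and $P_2$ are invertible, and $\Rt$ is regular. There are $\OO$-bases $\{e_i\}$ of $P_i/P_i^2$ such that
\[
z=-ab\,e_1\ \text{ in }P_1/P_1^2\quad\text{and}\quad w=a^2b\,e_2\ \text{ in }P_2/P_2^2.
\]
\end{lemma}

\begin{proof}
In $P_1/P_1^2$, the relations \eqref{eq:z} give $ay=0$, $hy=0$ and $abx+hz=0$. Since $a$ and $b$ are coprime to $h$, the $\OO$-module generated by $x,y,z$ with these relations is free of rank one. It has a generator $e_1$ with
\[
(x,y,z)=(h,\,0,\,-ab)\,e_1.
\]

From \eqref{eq:z} we also get $wx=ay-hx$ and $w^2=abx-hw$. So $hx-ay=0$ and $abx-hw=0$ in $P_2/P_2^2$. Up to sign, the $2\times2$ minors of this relation matrix are $ah$, $h^2$ and $a^2b$, and they generate the unit ideal. Thus the $\OO$-module generated by $x,y,w$ with these relations is free of rank one. It has a generator $e_2$ with
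\[
(x,y,w)=(ah,\,h^2,\,a^2b)\,e_2.
\]

In particular, each $P_i/P_i^2$ is generated by the image of $e_i$. By Nakayama's lemma, $P_i$ is locally principal. It contains the non-zero-divisor $x$, so it is invertible. Then $P_i/P_i^2$ is an invertible $\OO$-module, and $\{e_i\}$ is a basis.

By completeness, each maximal ideal of $\Rt$ contains $I$, and hence contains some $P_i$. After localizing at that maximal ideal, $P_i$ is generated by a non-zero-divisor and has a regular quotient ring. So the localization is regular.
\end{proof}

The units--Picard sequence of the Milnor square \eqref{eq:D} gives an isomorphism
\[
\lambda\colon\Pic(D)\xrightarrow{\ \sim\ }C_h;
\]
see \cite[Theorem~I.3.10]{Wei13}. We recall its description. For an invertible $D$-module $Q$, choose generators $q_i$ of the free $\OO$-modules $Q/P_iQ$. Their images in $Q/(P_1+P_2)Q$ satisfy $q_2=\mu q_1$ for a unique $\mu\in(\OO/h\OO)^\times$. Then $\lambda(Q)$ is the class of $\mu$.

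\begin{lemma}\label{lem:classes}
Put $\lambda_i=\lambda(P_i/IP_i)$. Then $\lambda_1=ab$ and $\lambda_2=(a^2b)^{-1}$ in $C_h$.
\end{lemma}

\begin{proof}
The invertible $\OO$-module $P_1/P_1P_2$ surjects onto $(P_1+P_2)/P_2=h\OO$. This surjection is an isomorphism and sends $z$ to $h$. For $Q=P_1/IP_1$, we may therefore take $q_1=e_1$ and $q_2=z$. Lemma~\ref{lem:regular} gives $\mu=-ab$, and $-1$ is trivial in $C_h$.

In the same way, $w$ generates $P_2/P_1P_2$. For $Q=P_2/IP_2$, we take $q_1=w$ and $q_2=e_2$. This gives $\mu=(a^2b)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:K0}
The category $\Dsg(R)$ has split idempotents, and
\[
K_0(\Dsg(R))\cong C_h/\langle a^3b^2\rangle.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.}\; Since $\Rt$ is $I$-adically complete, $K_0(\Rt)\to K_0(D)$ is an isomorphism \cite[Lemma~II.2.2]{Wei13}. The common ideal $I$ of $R$ and $\Rt$ gives Bass's exact sequence \cite[Theorem~III.4.3]{Wei13}
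\[
K_0(\Rt)\oplus K_0(\OO)\longrightarrow K_0(D)\longrightarrow K_{-1}(R)\longrightarrow K_{-1}(\Rt)\oplus K_{-1}(\OO).
\]
The first map is surjective. The last term vanishes because $\Rt$ and $\OO$ are regular. Hence $K_{-1}(R)=0$, and idempotents split by Lemma~\ref{lem:Dsg}.

\vskip 3pt

\emph{Step 2.}\; The finite map $\operatorname{Spec}\Rt\to\operatorname{Spec}R$ is an isomorphism over the complement $U$ of $V(I)$. Restriction of scalars gives a morphism between Quillen's localization sequences \cite[Section~7]{Qui73}:
\[
\begin{array}{ccccccccc}
G_1(U)&\to&G_0(D)&\to&G_0(\Rt)&\to&G_0(U)&\to&0\\
\| &&\downarrow&&\downarrow&&\| &&\\
G_1(U)&\to&G_0(\OO)&\to&G_0(R)&\to&G_0(U)&\to&0.
\end{array}
\]
A diagram chase shows that the middle square is a pushout of abelian groups.

\vskip 3pt

\emph{Step 3.}\; The ring $D$ is noetherian, connected and one-dimensional. So rank and determinant identify $K_0(D)$ with $\ZZ\oplus\Pic(D)$; see \cite[Section~II.2]{Wei13}. Writing $C_h$ additively for the rest of the proof, we obtain
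\[
G_0(\Rt)\cong K_0(\Rt)\cong K_0(D)\cong\ZZ\oplus C_h.
\]

As $P_1P_2D=0$, every finitely generated $D$-module is filtered by modules over the principal ideal domains $\Rt/P_i$. Hence $G_0(D)$ is generated by the two classes $[\Rt/P_i]$. In $G_0(\Rt)$ they become $[\Rt]-[P_i]=(0,-\lambda_i)$. In $G_0(\OO)=\ZZ$ they both become the generator $[\OO]$. Step~2 now yields
\[
G_0(R)\cong\ZZ\oplus C_h/\langle\lambda_1-\lambda_2\rangle,
\]
with $[\Rt]=(1,0)$ and $[\OO]=(0,-\lambda_1)$.

Since $\Rt/R\cong\OO$, we have $[R]=(1,\lambda_1)$. The group $K_0(R)$ is generated by $[R]$. By Lemma~\ref{lem:Dsg},
\[
K_0(\Dsg(R))\cong G_0(R)/\ZZ[R]\cong C_h/\langle\lambda_1-\lambda_2\rangle.
\]
Finally, $\lambda_1-\lambda_2$ is the class of $a^3b^2$ by Lemma~\ref{lem:classes}.
\end{proof}

\section{The main results}\label{sec:main}

We now combine Propositions~\ref{prop:patch}, \ref{prop:local} and \ref{prop:K0}.

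\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:EB}, the triangulated categories $\sMCM(R_{a,b})$, $\Dsg(R_{a,b})$ and $\CC(a,b)^0$ are $\OO$-linearly equivalent. Statement (1) follows from Lemma~\ref{lem:basechange} and Proposition~\ref{prop:K0}.

In particular, $\CC(a,b)$ and $\CC(a',b')$ have split idempotents. Proposition~\ref{prop:local} supplies the other hypotheses of Proposition~\ref{prop:patch}(1), and this proves (2).

If $a=a'$, then Proposition~\ref{prop:patch}(2) applies and gives a graded equivalence $\CC(a,b)\simeq\CC(a,b')$. By \eqref{eq:shift}, its even part commutes with the suspensions. This proves (3).
\end{proof}

Transporting all the structures to one category gives the following form of the theorem.

\begin{theorem}\label{thm:onecategory}
Let $\TT=\sMCM(R_{1,1})$, with its usual suspension $\Sigma$. For each $\gamma\in C_h$, there is an algebraic triangulated structure $(\Sigma_\gamma,\Delta_\gamma)$ on $\TT$ such that
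\[
K_0(\TT,\Sigma_\gamma,\Delta_\gamma)\cong C_h/\langle\gamma\rangle.
\]
If $\gamma$ is a square in $C_h$, one can take $\Sigma_\gamma=\Sigma$.
\end{theorem}

\begin{proof}
Choose $a,b\in\OO$ representing $\gamma$ and $\gamma^{-1}$, respectively. Then $a^3b^2$ represents $\gamma$, and we transport the structure of $\sMCM(R_{a,b})$ by Theorem~\ref{thm:main}(2). If $\gamma$ is a square, take instead $a=1$, let $b$ represent a square root of $\gamma$, and use Theorem~\ref{thm:main}(3).
\end{proof}

\begin{remark}
Two triangulations of $(\TT,\Sigma)$ with non-isomorphic Grothendieck groups are not related by any triangle equivalence. Moreover, some morphism has non-isomorphic cones with respect to them. So the semilocal hypothesis in Proposition~\ref{prop:semilocal} cannot be dropped, even when the base ring is $\ZZ$; see Example~\ref{exm:Z}.
\end{remark}

\section{Examples}\label{sec:examples}

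In this section, we specialize the pair $(\OO,h)$ and prove Corollary~\ref{cor:main}.

\begin{example}\label{exm:Z}
Take $\OO=\ZZ$ and $h=7$. Then $C_h=\mathbb{F}_7^\times/\{\pm1\}$ has order $3$ and is generated by the class of $2^2$. Hence
\[
K_0(\sMCM(R_{1,1}))\cong\ZZ/3\ZZ\quad\text{and}\quad K_0(\sMCM(R_{1,2}))=0.
\]
These are the two rings displayed in the introduction. By \cite[Theorem~2.1]{Tho97}, the common pair $(\TT,\Sigma)$ has a proper strictly full dense triangulated subcategory for the first triangulation, and none for the second.
\end{example}

\begin{example}
Take $\OO=\QQ[t]$ and $h=t^2$. The map $f\mapsto f'(0)/f(0)$ identifies $C_h$ with the additive group $\QQ$, and sends $(1+t)^2$ to $2$. Therefore the stable categories of
\[
\QQ[t][[x,y]]/(y^2-t^2xy-x^3)\quad\text{and}\quad\QQ[t][[x,y]]/(y^2-t^2xy-(1+t)x^3)
\]
are equivalent, compatibly with suspensions, while their Grothendieck groups are $\QQ$ and $\QQ/2\ZZ$. So even $K_0\otimes_\ZZ\QQ$ depends on the triangulation.
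\end{example}

Every abelian group occurs as $C_h$.

\begin{lemma}\label{lem:anyN}
Let $k$ be a field and $N$ an abelian group. There are a principal ideal domain $\OO$ containing $k$ and a nonzero non-unit $h\in\OO$ such that $C_h\cong N$.
\end{lemma}

\begin{proof}
Let $K=k(s_n\mid n\in N)$ be a rational function field. By unique factorization, there is a homomorphism $v\colon K^\times\to N$ with $v(s_n)=n$ for all $n$. Let $\OO$ be obtained from $K[t]$ by inverting the polynomials $t-c$ for which $c\in K\setminus\{0,1\}$ and $v((c-1)/c)=0$. Put $h=t(t-1)$.

Then $\OO/h\OO=K\times K$, and $\OO^\times$ is generated by $K^\times$ and the inverted polynomials. The map $f\mapsto f(1)/f(0)$ identifies $C_h$ with the quotient of $K^\times$ by the subgroup generated by the corresponding elements $(c-1)/c$. Since $c\mapsto(c-1)/c$ permutes $K\setminus\{0,1\}$, this subgroup is $\Ker v$.
\end{proof}

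\begin{example}\label{exm:N}
Let $N$ be an abelian group. By Lemma~\ref{lem:anyN} and Theorem~\ref{thm:onecategory}, there is a $k$-linear category $\TT_N$ with split idempotents which carries, for every $n\in N$, an algebraic triangulated structure with Grothendieck group $N/\ZZ n$. The structures with $n\in2N$ share one suspension.

For $N=\ZZ$, a single pair $(\TT,\Sigma)$ thus has algebraic triangulations with Grothendieck groups $\ZZ$, $\ZZ/2\ZZ$, $\ZZ/4\ZZ$, $\ZZ/6\ZZ$, and so on.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A finite product of algebraic triangulated categories is algebraic, and $K_0$ preserves finite products. Choose $s$ such that every $G_i$ is a direct sum of $s$ cyclic groups, some of which may be zero. By Example~\ref{exm:N}, the category $(\TT_\ZZ)^s$ proves the first statement.

Assume now that all $G_i/2G_i$ have the same dimension $d$ over $\mathbb{F}_2$. For a sufficiently large $e$, we can write
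\[
G_i\cong\bigoplus_{j=1}^{d}\ZZ/2n_{ij}\ZZ\ \oplus\ \bigoplus_{j=1}^{e}\ZZ/m_{ij}\ZZ,
\]
with $n_{ij}\geq0$ and with $m_{ij}\geq1$ odd. Let $m$ be the product of all the $m_{ij}$, and put $N=\ZZ/m\ZZ$. Then $N=2N$. By Example~\ref{exm:N}, each $G_i$ is realized on $(\TT_\ZZ)^d\times(\TT_N)^e$, with a suspension independent of $i$.
\end{proof}

\begin{remark}
We do not know whether the hypothesis on $G_i/2G_i$ in Corollary~\ref{cor:main} can be removed. It comes from the square $u^2$ in Lemma~\ref{lem:rescale}.
\end{remark}

\end{document}
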